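\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}
\newtheorem{conc}{Conclusion}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Herm}{\mathcal{H}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bL}{\mathbf{L}}

\begin{document}

\begin{center}
{\Large\bf A finite $n$-particle 3D Wigner quantum oscillator\\[2mm]
in which $\bR\times\bP$ generates rotations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
In the finite-dimensional $sl(1|3n)$ and $sl(3|n)$ Wigner quantum oscillators, the symmetrised
angular momentum $\sum_\alpha\bR_\alpha\times\bP_\alpha$ is $\kappa$ times the generator of
rotations, with $\kappa=-1/(3n-1)$ and $\kappa=n/(n-3)$ respectively. Wigner's postulate holds in
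rotating frames only if $\kappa=1$. We determine all values of $\kappa$ that are possible in finite
dimensions, without assuming any Lie superalgebra structure. For one particle a trace identity
forces $\kappa=-1/2$. For every $n\geq2$ every real $\kappa$ occurs, in an explicit family that
contains the typical $sl(1|3n)$ Fock models and shares their degeneracies, angular momentum content
and discrete non-commutative geometry. All possible joint normalisations of the $su(3)$ and $su(n)$
constants of motion are also found. Finally, for an arbitrary symmetry algebra, finite oscillators
can reproduce the canonical action of its constants of motion to any desired accuracy if and only if
the algebra contains no isotropy algebra of an irreducible Hermitian symmetric space.
\end{abstract}

\section{Introduction}

Following Wigner~\cite{Wigner} and Palev~\cite{Palev82}, a Wigner quantum oscillator (WQO) is
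defined by requiring the Heisenberg equations to agree with Hamilton's equations. No commutation
relations are imposed. King, Palev, Stoilova and Van der Jeugt~\cite{KPSV}, building
on~\cite{PS97,KPSV1}, studied an $n$-particle WQO with Hamiltonian
\begin{equation}
 H=\tfrac12\sum_{\alpha=1}^n(\bP_\alpha^2+\bR_\alpha^2) \label{H}
\end{equation}
in Fock representations of $sl(1|3n)$. (We put $\hbar=m=\omega=1$ throughout.) Their model has a
finite-dimensional state space, equally spaced energy levels, and non-commuting coordinates whose
measured values define a finite set of ``nests''.

In that model time translations are generated by the classical expression for the energy, but
rotations are not generated by the classical expression for the angular momentum,
\begin{equation}
 L_j=\sum_{\alpha=1}^nL_{\alpha j},\qquad
 L_{\alpha j}=\tfrac12\sum_{k,l=1}^3\epsilon_{jkl}\{R_{\alpha k},P_{\alpha l}\}. \label{L}
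\end{equation}
Instead one has
\begin{equation}
 [L_j,R_{\alpha k}]=i\kappa\sum_l\epsilon_{jkl}R_{\alpha l},\qquad
 [L_j,P_{\alpha k}]=i\kappa\sum_l\epsilon_{jkl}P_{\alpha l} \label{kappa}
\end{equation}
with $\kappa=-1/(3n-1)$. The angular momentum is therefore defined in~\cite{KPSV} to be
$-(3n-1)\bL$.

This rescaling has a dynamical cost. In a frame rotating with angular velocity $\mathbf\Omega$ the
Hamiltonian is $H-\mathbf\Omega\cdot\bL$. Hamilton's equations give
$\dot\bR_\alpha=\bP_\alpha-\mathbf\Omega\times\bR_\alpha$, whereas the Heisenberg equations give
$\dot\bR_\alpha=\bP_\alpha-\kappa\,\mathbf\Omega\times\bR_\alpha$, and similarly for
$\dot\bP_\alpha$. Thus the operators of a WQO obey Wigner's postulate in all rotating frames
precisely when (\ref{kappa}) holds with $\kappa=1$.

The model has since been extended in several directions. Further representations of $gl(1|3n)$ were
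treated in~\cite{KSV}, and their angular momentum content was computed in~\cite{RV} for $n=1$ and in
part for $n=2$. Changing the representation does not change $\kappa$, which is fixed by the triple
relations. Solutions based on other Lie superalgebras are listed in~\cite{SV}. Among them, the
$sl(3|n)$ oscillator was analysed by Palev, who found $\kappa=n/(n-3)$
\cite[Eq.~(3.33)]{Palev06}. The para-Bose solutions have $\kappa=1$ \cite{RV}, but they are
infinite-dimensional. The general problem of finding rotationally covariant solutions is posed
in~\cite{PS02}. To our knowledge no finite-dimensional model with $\kappa=1$ has been given, and no
restriction on $\kappa$ is known that is independent of a choice of superalgebra.

Our main result is that \emph{a finite-dimensional WQO satisfying (\ref{kappa}) exists if and only
if $n\geq2$ or $\kappa=-1/2$}. In particular, $\kappa=1$ is attainable exactly when there are at
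least two particles.

Section~2 proves the necessity by means of a trace identity. Section~3 proves the sufficiency by an
explicit construction, which contains the typical models of~\cite{KPSV} as a special case. Sections~4
and~5 give the spectra and the spatial structure of the new models for all $n$. In Section~6 we ask
the same question for symmetries other than rotations. There we find all possible normalisations
for $su(3)\oplus su(n)$, and a criterion that applies to every symmetry algebra.

\section{Wigner quantum oscillators and their constants of motion}

It is convenient to allow any number $N$ of degrees of freedom. For (\ref{H}) we have $N=3n$, and
the index $j=1,\dots,N$ below stands for a pair $(\alpha i)$. Put
$a_j^\pm=(R_j\mp iP_j)/\sqrt2$. For $u\in\CC^N$ let $a^+(u)=\sum_ju_ja_j^+$ and
$a^-(u)=a^+(u)^\dagger$. Let $\Herm$ be the real space of Hermitian $N\times N$ matrices. The
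symmetrised quadratic constants of motion are
\begin{equation}
 h(\xi)=\tfrac12\sum_{j,k=1}^N\xi_{jk}\{a_j^+,a_k^-\},\qquad \xi\in\Herm. \label{h}
\end{equation}
We say that $\xi$, or $h(\xi)$, has \emph{normalisation} $\kappa\in\mathbb R$ if
\begin{equation}
 [h(\xi),a^+(u)]=\kappa\,a^+(\xi u)\qquad\text{for all }u\in\CC^N. \label{norm}
\end{equation}
For the canonical oscillator every $\xi$ has normalisation $1$.

We have $H=h(1)$. Wigner's compatibility conditions $[H,R_j]=-iP_j$ and $[H,P_j]=iR_j$ say that the
unit matrix has normalisation~$1$. By a \emph{finite WQO} we mean Hermitian operators $R_j,P_j$ on a
finite-dimensional Hilbert space that satisfy these conditions, with $a^+(u)\neq0$ for $u\neq0$.

Let $(S_j)_{kl}=-i\epsilon_{jkl}$ be the spin one matrices. Then $L_{\alpha j}$ is the operator
(\ref{h}) for $S_j$ acting on the coordinates of particle $\alpha$, and $L_j=h(1_n\otimes S_j)$.
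So (\ref{kappa}) says that each $L_j$ has normalisation $\kappa$.

Let $\sigma$ be the exchange of the two factors of $\CC^N\otimes\CC^N$, and put
\[
 \mathcal S=\{Z\in\Herm\otimes\Herm:\ Z\sigma=Z\}.
\]
This is the space of Hermitian operators on $\CC^N\otimes\CC^N$ that vanish on antisymmetric
tensors. All our negative results come from the following identity.

\begin{prop}\label{sum}
Let $a_j^\pm$ be any operators on a finite-dimensional Hilbert space with
$(a_j^+)^\dagger=a_j^-$, and let $\{e_k\}$ be an orthonormal basis of $\CC^N$. If
$Z=\sum_r\xi_r\otimes\eta_r\in\mathcal S$, then
\begin{equation}
 \sum_r\sum_k\tr\big([h(\xi_r),a^+(\eta_re_k)]\,a^-(e_k)\big)=0. \label{rule}
\end{equation}
\end{prop}

\begin{proof}
The left hand side is linear in $Z$ and independent of the basis. Take first
$Z=uu^\dagger\otimes uu^\dagger$, and write $A=a^+(u)$. By cyclicity of the trace, the left hand side
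is then
\[
 \tfrac12\tr\big([\{A,A^\dagger\},A]A^\dagger\big)
 =\tfrac12\tr\big(\{A,A^\dagger\}[A,A^\dagger]\big)
 =\tfrac12\tr\big((AA^\dagger)^2-(A^\dagger A)^2\big)=0.
\]
It remains to see that these $Z$ span $\mathcal S$. If $Y\in\mathcal S$ is orthogonal to all of
them, then $\langle u\otimes u,Y(u\otimes u)\rangle$ vanishes as a polynomial in $u$ and $\bar u$.
Hence $\langle v\otimes v,Y(u\otimes u)\rangle=0$ for all $u,v$, and so $Y=0$.
\end{proof}

Now take $N=3$. The operator $\sum_jS_j\otimes S_j$ has eigenvalues $1,-1,-2$ on the subspaces of
total spin $2,1,0$, and the antisymmetric tensors form the subspace of spin $1$. Therefore
\begin{equation}
 Z=1\otimes1+\sum_{j=1}^3S_j\otimes S_j\ \in\ \mathcal S. \label{quadric}
\end{equation}
Since $\sum_jS_j^2=2$, for a finite WQO obeying (\ref{kappa}) the identity (\ref{rule}) reads
\[
 (1+2\kappa)\sum_k\tr(a_k^+a_k^-)=0 .
\]
The sum is positive, and we obtain:

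\begin{conc}\label{one}
Every finite one-particle WQO that satisfies (\ref{kappa}) has $\kappa=-1/2$.
\end{conc}

Thus the factor $-2$ in the angular momentum of the one-particle model~\cite{KPSV1} is a consequence
of finite dimensionality alone.

For $n\geq2$ there is a second application. Suppose that all traceless Hermitian matrices acting on
the space index have normalisation $\kappa$, and that all those acting on the particle index have
normalisation $\kappa'$. We then say that the WQO is of \emph{type} $(\kappa,\kappa')$. Let
$\sigma_3$ and $\sigma_n$ exchange the space indices and the particle indices, respectively, in
$\CC^{3n}\otimes\CC^{3n}$. Since $\sigma=\sigma_3\sigma_n$, we have
$\sigma_3+\sigma_n\in\mathcal S$. The exchange operator on $\CC^d\otimes\CC^d$ equals
$d^{-1}1\otimes1+\sum_rt_r\otimes t_r$, where the $t_r$ are an orthonormal basis of the traceless
Hermitian matrices, and $\sum_rt_r^2=(d^2-1)/d$. Hence (\ref{rule}) shows that every finite WQO of
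type $(\kappa,\kappa')$ satisfies
\begin{equation}
 8n\kappa+3(n^2-1)\kappa'+n+3=0. \label{line}
\end{equation}
The model of~\cite{KPSV} is the point $\kappa=\kappa'=-1/(3n-1)$ of this line.

\section{The $n$-particle solution}

Let $c_j^\pm$ be ordinary Fermi operators on the Fock space $\Lambda$ of dimension $2^N$, with
vacuum $\ket0$. Put
\[
 \pi(\xi)=\sum_{j,k}\xi_{jk}c_j^+c_k^-,\qquad \hat q=\pi(1),
\]
so that $[\pi(\xi),c^+(u)]=c^+(\xi u)$. For $N=3n$ we use the occupation number basis $\ket\Theta$,
where $\Theta=(\theta_{\alpha i})$ and $\theta_{\alpha i}\in\{0,1\}$. We write
$q_\alpha=\sum_i\theta_{\alpha i}$ and $q=\sum_\alpha q_\alpha$.

The operators of~\cite{KPSV} are Fermi operators multiplied by the square root of a linear function
of $q$, in the manner of Holstein and Primakoff~\cite{HP}. We keep this device, but let the function
distinguish a particle's own occupation from that of the others. Let $n\geq2$ and
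$\kappa\in\mathbb R$, and set
\begin{equation}
 f_\alpha(\Theta)=p-\kappa q_\alpha+\gamma\,(q-q_\alpha),\qquad
 \gamma=\frac{1+2\kappa}{3(n-1)}. \label{f}
\end{equation}
Here $p$ is any real number greater than $\max(0,2\kappa,-1-2\kappa)$, which ensures that
$f_\alpha(\Theta)>0$ whenever $q_\alpha\leq2$. Define
\begin{equation}
 a_{\alpha i}^+\ket\Theta=\sqrt{2f_\alpha(\Theta)}\;c_{\alpha i}^+\ket\Theta,\qquad
 a_{\alpha i}^-=(a_{\alpha i}^+)^\dagger, \label{a}
\end{equation}
where the first expression is zero if $q_\alpha=3$. All particles enter on the same footing.

\begin{prop}\label{main}
The operators (\ref{a}) form an irreducible finite WQO, with
\begin{equation}
 H=3np+\hat q,\qquad L_{\alpha j}=\kappa J_{\alpha j},\qquad
 J_{\alpha j}=-i\sum_{k,l}\epsilon_{jkl}\,c_{\alpha k}^+c_{\alpha l}^- . \label{HL}
\end{equation}
Each $L_{\alpha j}$ separately has normalisation $\kappa$. In particular (\ref{kappa}) holds.
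\end{prop}

\begin{proof}
We regard $f_\alpha$ as a diagonal operator. The products $a_{\alpha j}^-a_{\alpha i}^+$ and
$a_{\alpha i}^+a_{\alpha j}^-$ preserve all the numbers $q_\beta$. Lowering $q_\alpha$ by one changes
$f_\alpha$ into $f_\alpha+\kappa$. Hence
\[
 \tfrac12a_{\alpha j}^-a_{\alpha i}^+=f_\alpha\,c_{\alpha j}^-c_{\alpha i}^+,\qquad
 \tfrac12a_{\alpha i}^+a_{\alpha j}^-=(f_\alpha+\kappa)\,c_{\alpha i}^+c_{\alpha j}^- ,
\]
and adding these gives
\begin{equation}
 \tfrac12\{a_{\alpha i}^+,a_{\alpha j}^-\}=\delta_{ij}f_\alpha+\kappa\,c_{\alpha i}^+c_{\alpha j}^- .
 \label{anti}
\end{equation}
The part antisymmetric in $i,j$ yields $L_{\alpha j}=\kappa J_{\alpha j}$. The trace yields
\[
 H=3\sum_\alpha f_\alpha+\kappa\hat q
  =3np+\big(-2\kappa+3(n-1)\gamma\big)\hat q=3np+\hat q .
\]
So $[H,a_{\alpha i}^\pm]=\pm a_{\alpha i}^\pm$, which is Wigner's condition. Each $J_{\alpha j}$
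commutes with every $f_\beta$, and therefore
\[
 [J_{\alpha j},a_{\beta k}^+]=i\delta_{\alpha\beta}\sum_l\epsilon_{jkl}\,a_{\alpha l}^+ .
\]
This gives the normalisation of $L_{\alpha j}$.

For $u\neq0$ we have $a^+(u)\ket0=\sqrt{2p}\,c^+(u)\ket0\neq0$. Finally, the projector onto $\ket0$
is a polynomial in $H$, and $\ket0$ is cyclic for the $a_{\alpha i}^+$ because the square roots in
(\ref{a}) are positive. An operator commuting with all $a_{\alpha i}^\pm$ thus has $\ket0$ as an
eigenvector and is a scalar.
\end{proof}

Combining this with Conclusion~\ref{one} and the $sl(1|3)$ model of~\cite{KPSV1} proves the main
result.

\begin{conc}\label{iff}
A finite $n$-particle WQO satisfying (\ref{kappa}) exists if and only if $n\geq2$ or
$\kappa=-1/2$. For every $n\geq2$ there is one of dimension $2^{3n}$ in which, for each $\alpha$, the
symmetrised product $\bR_\alpha\times\bP_\alpha$ generates the rotations of particle $\alpha$ and
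commutes with the coordinates and momenta of the other particles.
\end{conc}

The typical models of~\cite{KPSV} belong to this family. In the Fock space of order $p'\geq3n$ their
operators are $A_{\alpha i}^-=\tilde c_{\alpha i}^{\,-}\sqrt{p'-\tilde q+1}$, with Fermi operators
$\tilde c^{\,\pm}$ and number operator $\tilde q$, and
$a_{\alpha i}^+=\sqrt{2/(3n-1)}\,A_{\alpha i}^-$. Put $c^\pm=\tilde c^{\,\mp}$, so that
$\hat q=3n-\tilde q$. This gives (\ref{a}) with
\[
 \kappa=-\gamma=-\frac1{3n-1},\qquad p=\frac{p'-3n+1}{3n-1}.
\]
At $\kappa=-1/2$ we have $\gamma=0$, and the system consists of $n$ independent $sl(1|3)$
oscillators. All other members of the family lie outside the superalgebra framework.

\begin{prop}
If $\kappa\neq-1/2$ and $\kappa\neq-1/(3n-1)$, then the linear span of the operators (\ref{a}) is not
closed under the triple product $[\{x,y\},z]$. It is therefore not the odd part of a Lie superalgebra
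of operators.
\end{prop}

\begin{proof}
The hypothesis says that $\gamma(\kappa+\gamma)\neq0$. Let $Q=\{a_{11}^+,a_{21}^+\}$. If
$\theta_{11}=\theta_{21}=0$, then
\[
 Q\ket\Theta=2\Big(\sqrt{f_2(f_1+\gamma)}-\sqrt{f_1(f_2+\gamma)}\Big)c_{11}^+c_{21}^+\ket\Theta ,
\]
with $f_1,f_2$ evaluated at $\Theta$. Since $f_2-f_1=(\kappa+\gamma)(q_1-q_2)$, we have $Q\ket0=0$
and $Qc_{12}^+\ket0\neq0$.

Suppose that the span is closed. Each $[Q,a_{\beta k}^-]$ raises the energy by one, so it equals
some $a^+(u)$. It annihilates $\ket0$, so $u=0$. Hence $Q^\dagger$ commutes with every
$a_{\beta k}^+$. It also annihilates the cyclic vector $\ket0$, so $Q=0$, a contradiction.
\end{proof}

\section{Physical properties - energy spectrum and angular momentum}

By (\ref{HL}), the energy levels are $E_q=3np+q$ for $q=0,1,\dots,3n$, with degeneracies
$\binom{3n}q$. Rotations are generated by $\mathbf J=\sum_\alpha\mathbf J_\alpha$.

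The angular momentum content follows by ordinary coupling. The states of particle $\alpha$ with
$q_\alpha=0,1,2,3$ have spin $0,1,1,0$. Fix $q_1,\dots,q_n$, and suppose that $k$ of them equal $1$
or $2$. Coupling these $k$ spins one after another gives an orthonormal basis of eigenvectors of $H$,
$\mathbf J^2$ and $J_3$. Total spin $\ell$ occurs $r(k,\ell)$ times, where $r(k,\ell)$ is the
coefficient of $z^\ell$ in $(1-z^{-1})(z+1+z^{-1})^k$. The number $m(q,\ell)$ of multiplets of spin
$\ell$ and energy $E_q$ is therefore given, for every $n$ and $\kappa$, by
\begin{equation}
 \sum_qm(q,\ell)\,x^q=\sum_{k=\ell}^n\binom nk r(k,\ell)\,(x+x^2)^k(1+x^3)^{n-k}. \label{mult}
\end{equation}
For $n=2$ and $\ell=0,1,2$ the right hand side is
\[
 1+x^2+4x^3+x^4+x^6,\qquad 2x+3x^2+2x^3+3x^4+2x^5,\qquad x^2+2x^3+x^4,
\]
in agreement with the two-particle branching in~\cite{KPSV}.

Now let $\kappa=1$. Then $\bL=\mathbf J$, so (\ref{mult}) describes the spectrum of the observable
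(\ref{L}) itself. Moreover $\gamma=1/(n-1)$ and $\sum_\alpha f_\alpha=np$. Hence (\ref{anti}) gives
\begin{equation}
 h(1_n\otimes\xi)=np\tr\xi+\pi(1_n\otimes\xi) \label{u3}
\end{equation}
for every Hermitian $3\times3$ matrix $\xi$. The operator $\pi(1_n\otimes\xi)$ commutes with the
$f_\alpha$, so all of $u(3)$ has normalisation $1$.

\begin{conc}
For $\kappa=1$ the operators (\ref{a}) satisfy Wigner's postulate simultaneously for all the
Hamiltonians $h(1_n\otimes\xi)$. These include $H-\mathbf\Omega\cdot\bL$, whose eigenvalues are
$3np+q-|\mathbf\Omega|M$, with $M=-\ell,\dots,\ell$ for each multiplet counted by (\ref{mult}).
\end{conc}

The splitting of each multiplet in a rotating frame is thus the canonical one. In the $sl(1|3n)$
model the same Hamiltonian gives a splitting that is reversed and smaller by the factor $3n-1$.

\section{Physical properties - oscillator configurations}

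Since $(a_{\alpha i}^\pm)^2=0$, equation (\ref{anti}) gives
\begin{equation}
 R_{\alpha i}^2\ket\Theta=P_{\alpha i}^2\ket\Theta
 =\big(f_\alpha(\Theta)+\kappa\theta_{\alpha i}\big)\ket\Theta .
\end{equation}
So the squares of all coordinates commute with each other and with $H$. No two distinct coordinates
commute. Indeed, for $(\alpha i)\neq(\beta j)$ the component of $[R_{\alpha i},R_{\beta j}]\ket0$
with $q=2$ is
\[
 2\sqrt{p(p-\kappa)}\;c_{\alpha i}^+c_{\beta j}^+\ket0\quad(\alpha=\beta),\qquad
 2\sqrt{p(p+\gamma)}\;c_{\alpha i}^+c_{\beta j}^+\ket0\quad(\alpha\neq\beta),
\]
and this is non-zero. Finally, $R_{\alpha i}$ changes $\theta_{\alpha i}$ and no other occupation
number. Hence $R_{\alpha i}$, and $R_{\alpha i}R_{\beta i}$ for $\alpha\neq\beta$, have zero
expectation in each $\ket\Theta$. The picture found in~\cite{KPSV} therefore persists for all
$\kappa$.

\begin{conc}
In the state $\ket\Theta$ a measurement of $R_{\alpha i}$ gives
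$\pm\sqrt{f_\alpha+\kappa\theta_{\alpha i}}$, each sign with probability $1/2$. These values define
eight nests on a sphere of radius $\rho_\alpha$, where $\rho_\alpha^2=3f_\alpha+\kappa q_\alpha$. For
$\alpha\neq\beta$ the expectation of $(\bR_\alpha-\bR_\beta)^2$ is $\rho_\alpha^2+\rho_\beta^2$.
\end{conc}

The one-particle energy $H_\alpha=\frac12(\bP_\alpha^2+\bR_\alpha^2)$ has the value $\rho_\alpha^2$ on
$\ket\Theta$. For $\kappa=1$, exciting particle $\alpha$ thus lowers $H_\alpha$ by $2$ and raises each
other $H_\beta$ by $3/(n-1)$.

Such a coupling between dynamically free particles cannot be avoided. Take any finite WQO in which
$\bL_\alpha$ has normalisation $\kappa$, and apply (\ref{rule}) and (\ref{quadric}) to the three
modes of particle $\alpha$. The result is
\[
 \sum_k\tr\big([H_\alpha,a_{\alpha k}^+]a_{\alpha k}^-\big)
 =-2\kappa\sum_k\tr\big(a_{\alpha k}^+a_{\alpha k}^-\big).
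\]
On average, then, an excitation changes the particle's own energy by $-2\kappa$. The remaining
$1+2\kappa$ must be taken up by the other particles. This explains why $n=1$ is exceptional.

\section{Physical properties - larger symmetry algebras}

\subsection{The algebra $su(3)\oplus su(n)$}

The $sl(1|3n)$ model is also covariant under unitary mixing of the particles, which (\ref{a}) in
general is not. A second construction retains this covariance and shows that (\ref{line}) is the
only restriction on the type.

\begin{prop}\label{young}
Let $n\geq2$. A finite WQO of type $(\kappa,\kappa')$ exists if and only if (\ref{line}) holds. It
can be chosen to act on $\Lambda$, covariantly under $U(3)\times U(n)$, with $H=3np+\hat q$.
\end{prop}

\begin{proof}
Only existence remains to be shown. Let $E_{ij}=\sum_\alpha c_{\alpha i}^+c_{\alpha j}^-$ and
$F_{\alpha\beta}=\sum_ic_{\alpha i}^+c_{\beta i}^-$. By skew duality~\cite{Howe},
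\[
 \Lambda=\bigoplus_\lambda V^\lambda_{gl(3)}\otimes V^{\lambda'}_{gl(n)},
\]
where $\lambda$ runs over the Young diagrams with at most $3$ rows and $n$ columns, and $\lambda'$ is
the transposed diagram. Let $\Pi_\lambda$ be the projectors onto the summands. By the Pieri rule,
$\Pi_\mu c_{\alpha i}^+\Pi_\lambda=0$ unless $\mu$ is $\lambda$ with one box added. If that box is in
row $r$ and column $m$, put
\[
 f(\lambda,\mu)=p+s|\lambda|+t(m-r).
\]
The real numbers $s,t$ are fixed below, and $p>0$ is taken large enough that every $f\geq0$. Define
\begin{equation}
 a_{\alpha i}^+=\sum_{\lambda,\mu}\sqrt{2f(\lambda,\mu)}\;\Pi_\mu c_{\alpha i}^+\Pi_\lambda,\qquad
 b_{\alpha i}^+=\sum_{\lambda,\mu}f(\lambda,\mu)\,\Pi_\mu c_{\alpha i}^+\Pi_\lambda . \label{ay}
\end{equation}
Both transform under $U(3)\times U(n)$ as $c_{\alpha i}^+$ does, and for each $\lambda$
\[
 \tfrac12\Pi_\lambda\{a_{\alpha i}^+,a_{\beta j}^-\}\Pi_\lambda
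 =\Pi_\lambda\{b_{\alpha i}^+,c_{\beta j}^-\}\Pi_\lambda .
\]
After summation over $\alpha=\beta$ both anticommutators commute with $U(n)$. After summation over
$i=j$ both commute with $U(3)$. The summands of $\Lambda$ are the isotypic components for either
group, so in both cases there are no off-diagonal blocks. In these sums we may therefore replace
$\frac12\{a^+,a^-\}$ by $\{b^+,c^-\}$.

The Casimir operator $\sum_{k,l}E_{kl}E_{lk}$ has the value $\sum_r\lambda_r(\lambda_r+4-2r)$ on the
summand $\lambda$. Hence the value of $K=\frac12(\sum_{k,l}E_{kl}E_{lk}-3\hat q)$ is the sum of $m-r$
over the boxes of $\lambda$. From $[E_{kl},c_{\alpha i}^+]=\delta_{li}c_{\alpha k}^+$ we obtain
\[
 b_{\alpha i}^+=c_{\alpha i}^+(p+s\hat q)+t[K,c_{\alpha i}^+]
 =c_{\alpha i}^+(p+s\hat q)+t\sum_kc_{\alpha k}^+E_{ik}.
\]
The identity $\{XY,W\}=\{X,W\}Y+X[Y,W]$ then gives
\[
 \{b_{\alpha i}^+,c_{\beta j}^-\}
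 =\delta_{\alpha\beta}\delta_{ij}(p+s\hat q)-s\,c_{\alpha i}^+c_{\beta j}^-
 +t\,(\delta_{\alpha\beta}E_{ij}-\delta_{ij}F_{\alpha\beta}).
\]
Consequently
\begin{align*}
 \tfrac12\sum_\alpha\{a_{\alpha i}^+,a_{\alpha j}^-\}
   &=\delta_{ij}\big(np+(ns-t)\hat q\big)+(nt-s)E_{ij},\\
 \tfrac12\sum_i\{a_{\alpha i}^+,a_{\beta i}^-\}
   &=\delta_{\alpha\beta}\big(3p+(3s+t)\hat q\big)-(s+3t)F_{\alpha\beta},
\end{align*}
and $H=3np+\big((3n-1)s+(n-3)t\big)\hat q$. Now choose
\[
 s=\frac{n-(n-3)\kappa}{3(n^2-1)},\qquad t=\frac{1+(3n-1)\kappa}{3(n^2-1)}.
\]
Then $H=3np+\hat q$ and $nt-s=\kappa$, while $-(s+3t)$ is the value of $\kappa'$ prescribed by
(\ref{line}).
\end{proof}

The cases $t=0$ and $s=0$ give the values of $\kappa$ of the $sl(1|3n)$ and $sl(3|n)$ models. For
$\kappa=1$ we have
\[
 f=p+\frac{|\lambda|+n(m-r)}{n^2-1}\ \geq\ p-\frac2{n+1},
\]
because $|\lambda|\geq r-1$, $m\geq1$ and $r\leq3$. For $n\geq3$ we may thus take $p=1/2$. This gives
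a finite WQO with $\kappa=1$ whose energies $3n/2+q$, $0\leq q\leq3n$, are exactly the lowest $3n+1$
energies of the canonical oscillator.

\subsection{Arbitrary symmetry algebras}

Let $N$ be arbitrary. By a \emph{symmetry algebra} we mean a subspace $\fg\subset\Herm$ that contains
the unit matrix and is closed under $i[\,\cdot\,,\cdot\,]$. Let $G\subset U(N)$ be the closure of the
group generated by $\exp(i\fg)$. The \emph{$\fg$-defect} of a finite WQO is the least $\varepsilon$
such that
\begin{equation}
 \big\|[h(\xi),a^+(u)]-a^+(\xi u)\big\|_2\leq\varepsilon\,\|\xi\|\,\|a^+(u)\|_2
 \qquad(\xi\in\fg,\ u\in\CC^N). \label{defect}
\end{equation}
Here $\|\cdot\|$ is the operator norm and $\|\cdot\|_2$ is the Hilbert--Schmidt norm. The defect is
zero precisely when all of $\fg$ has normalisation~$1$.

We call $\fg$ \emph{obstructed} if some complex subspace $U\subset\CC^N$ can be identified with the
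tangent space of a non-flat irreducible Hermitian symmetric space in such a way that $i\fg$ contains
its isotropy algebra, extended by zero on $U^\perp$. By Cartan's classification~\cite{Helgason},
these isotropy algebras are the images of
\begin{gather*}
 u(k)\oplus u(l)\text{ on }\CC^k\otimes\CC^l,\qquad
 u(k)\text{ on }S^2\CC^k\text{ or }\wedge^2\CC^k,\\
 u(1)\oplus so(k)\text{ on }\CC^k\ (k\geq3),\qquad
 u(1)\oplus so(10)\text{ on }\CC^{16},\qquad u(1)\oplus e_6\text{ on }\CC^{27}.
\end{gather*}
The two restrictions found in Section~2 correspond to $u(1)\oplus so(3)$ and $u(3)\oplus u(n)$.

\begin{prop}\label{general}
Let $\fg$ be a symmetry algebra.
\begin{itemize}
\item[(a)] If $\fg$ is obstructed, there is $\varepsilon_0>0$, depending only on $\fg$, such that
every finite WQO has $\fg$-defect at least $\varepsilon_0$.
\item[(b)] If $\fg$ is not obstructed, then for all large $p$ there is a finite WQO on $\Lambda$ with
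$H=Np+\hat q$ exactly, such that for all $\xi\in\fg$
\[
 [\pi(\xi),a^+(u)]=a^+(\xi u),\qquad h(\xi)=p\tr\xi+\pi(\xi)+O(\|\xi\|/p).
\]
Its $\fg$-defect is $O(1/p)$.
\end{itemize}
\end{prop}

We use the following classical facts~\cite{Helgason,BCO}. An algebraic curvature tensor
$\mathcal R$ on a Euclidean space that is annihilated by all its values $\mathcal R(u,v)$ is the
curvature tensor of a simply connected Riemannian symmetric space. That space is the product of a flat
factor and non-flat irreducible factors, and the values of $\mathcal R$ span the direct sum of the
isotropy algebras of the latter. The curvature tensor of a non-flat irreducible symmetric space takes
values in its isotropy algebra, is invariant under it, and has non-zero scalar curvature.

\begin{proof}
For $Z=\sum_r\xi_r\otimes\eta_r$ write $Z[X]=\sum_r\tr(\xi_rX)\eta_r$. Elements of $\mathcal S$
satisfy $Z=\sigma Z\sigma$, so we may define
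\[
 \mathcal K=\mathcal S\cap(\fg\otimes\Herm)=\mathcal S\cap(\Herm\otimes\fg)
 =\mathcal S\cap(\fg\otimes\fg).
\]
We first identify $\mathcal K$ with the space of algebraic curvature tensors with values in $i\fg$,
familiar from Berger's work on holonomy~\cite{Berger}. By pair symmetry, such a tensor satisfies
$\mathcal R(iu,iv)=\mathcal R(u,v)$. It therefore has the form
\begin{equation}
 \mathcal R(u,v)=Z[uv^\dagger-vu^\dagger] \label{curv}
\end{equation}
for a unique $Z\in\Herm\otimes\fg$. Separate the terms of the first Bianchi identity according to the
argument in which they are antilinear. The identity then becomes $Z[uv^\dagger]w=Z[wv^\dagger]u$,
which says that $Z\sigma=Z$. This proves the identification. The Ricci form is a non-zero multiple of
$\sum_k\mathcal R(e_k,ie_k)=-2iZ[1]$, so the scalar curvature is a non-zero multiple of $\tr Z$.

\smallskip
(a) Let $Z\in\mathcal K$ correspond to the curvature tensor of the symmetric space. Write
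$Z=\sum_rz_r\,\xi_r\otimes\xi_r$, with $z_r$ real and with $\xi_r\in\fg$ of norm $1$ and supported on
$U$. By Schur's lemma, $\sum_rz_r\xi_r^2$ equals a scalar $\rho$ on $U$. We have
$\rho\dim U=\tr(Z\sigma)=\tr Z\neq0$.

Let $\{e_k\}$ be an orthonormal basis of $U$, and put $\Gamma=\sum_k\|a^+(e_k)\|_2^2>0$. In
(\ref{rule}) replace $[h(\xi_r),a^+(\xi_re_k)]$ by $a^+(\xi_r^2e_k)$. The sum becomes $\rho\Gamma$,
and (\ref{defect}) bounds the error. Hence
\[
 |\rho|\,\Gamma\leq\varepsilon\sum_r|z_r|\sum_k\|a^+(\xi_re_k)\|_2\,\|a^+(e_k)\|_2
 \leq\varepsilon\,\Gamma\sum_r|z_r| .
\]
The last step uses the Cauchy--Schwarz inequality and
$\sum_k\|a^+(\xi_re_k)\|_2^2\leq\|\xi_r\|^2\Gamma$. So we may take
$\varepsilon_0=|\rho|/\sum_r|z_r|$.

\smallskip
(b) \emph{Step 1: every $Z\in\mathcal K$ has trace zero.} Otherwise, averaging over $G$ gives a
non-zero invariant element of $\mathcal K$. The corresponding tensor (\ref{curv}) is annihilated by
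its values, so it is the curvature tensor of a non-flat symmetric space. The isotropy algebra of a
non-flat irreducible factor lies in $i\fg$, and so consists of complex linear maps. The tangent space
$U$ of this factor is spanned by their images. Hence $U$ is a complex subspace and the factor is
Hermitian symmetric. This would make $\fg$ obstructed.

\emph{Step 2: a cubic correction to the Fermi operators.} By Step~1,
$\tr(\sigma Z)=\tr Z=0$ on $\mathcal S\cap(\fg\otimes\Herm)$. Thus, with respect to the trace form on
$\Herm\otimes\Herm$, we can write $\sigma=T+T'$ with $T\perp\mathcal S$ and
$T'\perp\fg\otimes\Herm$. With $\Pi_\pm=\frac12(1\pm\sigma)$ this means
\[
 \Pi_+T\Pi_+=0,\qquad T[\xi]=\sigma[\xi]=\xi\quad(\xi\in\fg).
\]
Averaging over $G$ preserves these properties, so we may assume that $T$ is invariant. The operator
$B=\Pi_-T-\frac12\Pi_-T\Pi_-$ satisfies $\Pi_-B=B$ and $B+B^\dagger=T$. Define
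\[
 b_j^+=\tfrac12\sum_{k,l,m}\langle kl|B|jm\rangle\,c_k^+c_l^+c_m^-,\qquad b_j^-=(b_j^+)^\dagger .
\]
These transform under $G$ as the $c_j^\pm$ do. The coefficients are antisymmetric in $k,l$, so
$\{b_j^+,c_k^-\}=\sum_{l,m}\langle kl|B|jm\rangle c_l^+c_m^-$. Taking adjoints shows that
$\{c_j^+,b_k^-\}$ is the same expression with $B^\dagger$ in place of $B$. Hence
\begin{equation}
 \sum_{j,k}\xi_{jk}\big(\{b_j^+,c_k^-\}+\{c_j^+,b_k^-\}\big)=\pi(T[\xi])=\pi(\xi)
 \qquad(\xi\in\fg). \label{first}
\end{equation}

\emph{Step 3: making Wigner's condition exact.} Let $\mathcal Y$ be the real vector space of
$N$-tuples $y=(y_j^+)$ of operators on $\Lambda$ that transform under $G$ as $(c_j^+)$ does. Since
$1\in\fg$, each $y_j^+$ raises $\hat q$ by one. Let $\mathcal X$ be the space of $G$-invariant
Hermitian operators $X$ on $\Lambda$ with $\tr\big((-1)^{\hat q}X\big)=0$. For $y\in\mathcal Y$ and
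$\delta\in\mathbb R$ put $y_j^-=(y_j^+)^\dagger$ and
\begin{align*}
 D(y)&=\sum_j\big(\{y_j^+,c_j^-\}+\{c_j^+,y_j^-\}\big),\\
 \Phi(\delta,y)&=D(y)+\sum_j\{b_j^++\delta y_j^+,\,b_j^-+\delta y_j^-\}.
\end{align*}
Both lie in $\mathcal X$, because an anticommutator of odd operators has zero supertrace.

The map $D:\mathcal Y\to\mathcal X$ is onto. To see this, let $X\in\mathcal X$ be orthogonal to its
image, and take $y_j^+=\{X,c_j^+\}$. Then
\[
 0=\tr\big(XD(y)\big)=2\sum_j\|\{X,c_j^+\}\|_2^2 .
\]
So $X$ anticommutes with all $c_j^\pm$ and is a multiple of $(-1)^{\hat q}$. The trace condition then
forces $X=0$.

It follows that $\Phi(0,y_0)=0$ for some $y_0$, and that the derivative of $\Phi$ with respect to $y$
is onto at $(0,y_0)$. By the implicit function theorem there is a bounded solution $y(\delta)$ of
$\Phi(\delta,y)=0$ for small $\delta$. With $y=y(1/p)$, set
\[
 a_j^+=\sqrt{2p}\,\big(c_j^++p^{-1}b_j^++p^{-2}y_j^+\big).
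\]
These operators are covariant under $G$, and linearly independent for large $p$. Expanding (\ref{h})
and using (\ref{first}) gives the stated formula for $h(\xi)$. For $\xi=1$ it gives exactly
\[
 H=Np+\hat q+p^{-1}\Phi(1/p,y)=Np+\hat q .
\]
Finally, by covariance, the operator on the left of (\ref{defect}) is the commutator of $a^+(u)$ with
an operator of norm $O(\|\xi\|/p)$. The defect is therefore $O(1/p)$.
\end{proof}

The proof also shows that $\fg$ is obstructed if and only if $\mathcal K$ contains a non-zero
invariant element. As an example take $\fg=u(1)\oplus so(3)\oplus su(n)$ with $n\geq2$, the compact
form of the algebra used in~\cite{KPSV} to label states. The invariants in $\fg\otimes\fg$ are the
operators $x+y\sum_jS_j\otimes S_j+z\sigma_n$. Such an operator vanishes on antisymmetric tensors only
if
\[
 x-y+z=x+y-z=x-2y-z=0,
\]
that is, only if $x=y=z=0$. So this algebra is not obstructed, although it becomes obstructed when
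$so(3)$ is enlarged to $su(3)$.

For a large class of algebras the method of Section~3 gives defect exactly zero.

\begin{prop}\label{block}
Let $\CC^N=\bigoplus_\alpha U_\alpha$ be an orthogonal decomposition. Let $\fg$ be a symmetry algebra
of block diagonal matrices that contains all traceless Hermitian matrices on each $U_\alpha$. (With
one-dimensional blocks, this covers every abelian $\fg$.) Then a finite WQO with $\fg$-defect zero
exists if and only if $\fg$ is not obstructed.
\end{prop}

\begin{proof}
Necessity is Proposition~\ref{general}(a). Suppose that $\fg$ is not obstructed. Then it contains the
projector onto no $U_\beta$, since otherwise $i\fg$ would contain $u(U_\beta)$. Let $\tau_\alpha(\xi)$
be the trace of $\xi$ on $U_\alpha$. It follows that an element of $\fg$ with $\tau_\alpha=0$ for all
$\alpha\neq\beta$ also has $\tau_\beta=0$. Hence there are real numbers $\mu_{\alpha\beta}$ with
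$\tau_\beta=\sum_{\alpha\neq\beta}\mu_{\alpha\beta}\tau_\alpha$ on $\fg$.

Let $q_\alpha$ be the occupation of the block $U_\alpha$, and use (\ref{a}) with
\[
 f_\alpha=p-q_\alpha+\sum_{\beta\neq\alpha}\mu_{\alpha\beta}\,q_\beta
\]
and $p$ large. The derivation of (\ref{anti}) applies with $\kappa=1$. For $\xi\in\fg$ it gives
\[
 h(\xi)=\sum_\alpha\tau_\alpha(\xi)f_\alpha+\pi(\xi)=p\tr\xi+\pi(\xi).
\]
Since $\pi(\xi)$ commutes with every $f_\alpha$, each $\xi\in\fg$ has normalisation $1$.
\end{proof}

\section{Concluding remarks}

The rescaled angular momentum of the $sl(1|3n)$ oscillator is unavoidable in a finite one-particle
model, and can be removed as soon as there are two particles. The model with $\kappa=1$ has the same
dimension, level spacing, degeneracies and angular momentum multiplets as the typical $sl(1|3n)$ Fock
model, and it has a discrete non-commutative geometry of the same kind. In addition it obeys Wigner's
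postulate in every rotating frame. Its position and momentum operators no longer span the odd part of
a Lie superalgebra.

Two questions are left open. First, our models extend the typical Fock spaces of~\cite{KPSV}, and we
have not constructed analogues with $\kappa=1$ of the atypical ones and their exclusion phenomena.
Second, for a general unobstructed algebra Proposition~\ref{general} gives an arbitrarily small
defect. We have obtained defect zero only for the algebras covered by Propositions~\ref{main},
\ref{young} and~\ref{block}, and for their subalgebras. We do not know whether it is always
attainable, for instance for $u(1)\oplus so(3)\oplus su(n)$.

\begin{thebibliography}{99}

\bibitem{Wigner} E.P. Wigner, Do the equations of motion determine the quantum mechanical
commutation relations?, \emph{Phys. Rev.} {\bf 77} (1950) 711.

\bibitem{Palev82} T.D. Palev, Wigner approach to quantization. Noncanonical quantization of two
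particles interacting via a harmonic potential, \emph{J. Math. Phys.} {\bf 23} (1982) 1778.

\bibitem{KPSV} R.C. King, T.D. Palev, N.I. Stoilova and J. Van der Jeugt, A non-commutative
$n$-particle 3D Wigner quantum oscillator, arXiv:hep-th/0310016.

\bibitem{PS97} T.D. Palev and N.I. Stoilova, Many-body Wigner quantum systems,
arXiv:hep-th/9606011.

\bibitem{KPSV1} R.C. King, T.D. Palev, N.I. Stoilova and J. Van der Jeugt, The non-commutative and
discrete spatial structure of a 3D Wigner quantum oscillator, arXiv:hep-th/0304136.

\bibitem{KSV} R.C. King, N.I. Stoilova and J. Van der Jeugt, Representations of the Lie superalgebra
$gl(1|n)$ in a Gel'fand-Zetlin basis and Wigner quantum oscillators, arXiv:hep-th/0602169.

\bibitem{RV} G. Regniers and J. Van der Jeugt, Angular momentum decomposition of the
three-dimensional Wigner harmonic oscillator, arXiv:1111.0757.

\bibitem{SV} N.I. Stoilova and J. Van der Jeugt, Solutions of the compatibility conditions for a
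Wigner quantum oscillator, arXiv:math-ph/0506054.

\bibitem{Palev06} T.D. Palev, $SL(3|N)$ Wigner quantum oscillators: examples of ferromagnetic-like
oscillators with noncommutative, square-commutative geometry, arXiv:hep-th/0601201.

\bibitem{PS02} T.D. Palev and N.I. Stoilova, Wigner quantum systems (Lie superalgebraic approach),
arXiv:hep-th/0111011.

\bibitem{HP} T. Holstein and H. Primakoff, Field dependence of the intrinsic domain magnetization of
a ferromagnet, \emph{Phys. Rev.} {\bf 58} (1940) 1098.

\bibitem{Howe} R. Howe, Perspectives on invariant theory: Schur duality, multiplicity-free actions
and beyond, in \emph{The Schur Lectures (1992)}, Israel Math. Conf. Proc. {\bf 8} (1995) 1.

\bibitem{Helgason} S. Helgason, \emph{Differential Geometry, Lie Groups, and Symmetric Spaces}
(Academic Press, 1978).

\bibitem{BCO} J. Berndt, S. Console and C. Olmos, \emph{Submanifolds and Holonomy}, 2nd ed.
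(CRC Press, 2016).

\bibitem{Berger} M. Berger, Sur les groupes d'holonomie homog\`ene des vari\'et\'es \`a connexion
affine et des vari\'et\'es riemanniennes, \emph{Bull. Soc. Math. France} {\bf 83} (1955) 279.

\end{thebibliography}

\end{document}
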